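# Sharp asymptotics for the largest particle of log and Riesz gases at high and intermediate temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dworaczek Guera and Memin proved a large deviation principle (LDP) for the largest particle of the one-dimensional log gas at inverse temperature $\beta=2\alpha/N$, and left the Riesz case open. We prove asymptotic equivalents in place of their logarithmic estimates, for the log gas and for all Riesz exponents $0<s<1$. Our results hold in a much wider range of temperatures. For the log gas this range is $\beta\log N\to0$, which is optimal for our estimate. We deduce the full Riesz LDP, a new crossover LDP, and the Gumbel law at intermediate temperature.

## 1. Introduction

Fix $s\in[0,1)$. Let $g(x)=-\log|x|$ if $s=0$, and $g(x)=|x|^{-s}$ if $s>0$. For $\beta=\beta_N>0$, consider the law on $\mathbb R^N$
$$
\mathbb P_N(dx)=\frac1{Z_N}\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\sum_iV(x_i)\Big)dx .
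$$
Let $x_{\max}=\max_i x_i$, and let $\rho_N$ be the density of $x_1$. We assume throughout:

**(V)** $V$ is continuous and is $C^1$ outside a compact set. For some $p\ge1$, $V(x)\sim|x|^p$ and $V'(x)=O(|x|^{p-1})$ as $|x|\to\infty$.

After a dilation, this covers all the potentials of [DM].

### Previous results

For $\beta=2\alpha/N$ and $s=0$, Dworaczek Guera and Memin [DM, Theorem 1.2] proved that $x_{\max}/(\log N)^{1/p}$ satisfies an LDP at speed $\log N$ with rate function
$$
I_p(x)=x^p-1\quad(x\ge1),\qquad I_p(x)=\infty\quad(x<1).
$$
For $s>0$ their estimates miss the interval $((1-s)/(1+s))^{1/p}\le x<1$. For left tails and moderate deviations they proved one-sided bounds, which they conjectured to be sharp.

For the log gas at lower temperature, an LDP at speed $N\beta$ is known in three settings:

- fixed $\beta$, going back to [BDG];
- the Gaussian ensemble with $\log N\ll N\beta\ll N$ [P];
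- one-cut analytic potentials, when $N\beta$ exceeds every power of $\log N$ [DLP].

It is noted in [DLP] that this LDP fails at $N\beta=\log N$.

Lambert [Lam] proved Gumbel fluctuations when $N\beta$ converges. He records, following [AD], the expectation that they persist when $\beta\to0$ and $N\beta\to\infty$.

Two related lines of work compare the gas with its mean-field approximation. Uniform partition function bounds at $\beta\asymp1/N$ are known for locally square-integrable kernels [DGR, WZ]. For the planar Coulomb gas, bulk Poisson statistics and one-point estimates are known when $\beta\sqrt N\log N\to0$ [PPT].

### New results

Put
$$
\theta=\beta(N-1),\qquad \ell=\max(1,\theta)^{1/(p+s)},\qquad \Theta=\ell^p,\qquad \varepsilon_N=\beta\,(N/\ell)^s\log N .
$$
Our temperature assumption is $\varepsilon_N\to0$. For $s=0$ it reads $\beta\log N\to0$. For $s>0$ it reads $N\beta\ll(N^{1-s}/\log N)^{1+s/p}$. In both cases it implies $\Theta=o(N)$.

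Let $\mu$ be the thermal equilibrium density, which minimizes
$$
\mathcal F(\nu)=\int V\nu+\frac\theta2\iint g(x-y)\nu(x)\nu(y)+\int\nu\log\nu
$$
over probability densities. We identify measures with their densities. Set
$$
\Lambda(t)=N\mu((t,\infty)),\qquad J(t)=\inf\{\mathcal F(\nu):\nu((t,\infty))=0\}-\mathcal F(\mu).
$$

**Theorem 1.** *Suppose $\varepsilon_N\to0$. There is $c>0$ such that the following hold for large $N$, uniformly in $x$ and $t$.*

*(a) $\rho_N(x)=(1+O(\varepsilon_N))\,\mu(x)$ for all $x\in\mathbb R$.*

*(b) Let $\delta(t)=\varepsilon_N(1+\Lambda(t))^{1-s}$. If $\delta(t)\le c$ and $\Lambda(t)\le N/2$, then*
$$
\log\mathbb P_N(x_{\max}\le t)=\big(1+O(\delta(t))\big)\,N\log\mu((-\infty,t]).
$$
*In particular, $\mathbb P_N(x_{\max}>t)\sim\Lambda(t)$ whenever $\Lambda(t)\to0$.*

*(c) If $s=0$, or if $N\beta$ is bounded, then for all $t\ge0$,*
$$
-\log\mathbb P_N(x_{\max}\le t)=(1+O(\varepsilon_N))\,NJ(t).
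$$

*For $s=0$ the range is optimal. If $V$ is quadratic, $\beta\le1$ and $\beta\log N\not\to0$, then $\rho_N/\mu$ does not tend to $1$ uniformly, and the last assertion of (b) fails.*

To state the LDP, let $\nu_\infty$ minimize $\int|x|^p\,d\nu+\frac12\iint g\,d\nu\,d\nu$. Let $\zeta=|x|^p+g*\nu_\infty-c_\infty$, with $c_\infty$ chosen so that $\min\zeta=0$. The support of $\nu_\infty$ is an interval $[-x_\infty,x_\infty]$, and $\zeta$ increases strictly from $0$ to $\infty$ on $[x_\infty,\infty)$; see Section 6. For $\kappa\in(0,\infty]$, define $x_\kappa\ge x_\infty$ by $\zeta(x_\kappa)=1/\kappa$.

**Theorem 2.** *Let $0\le s<1$. Suppose $\varepsilon_N\to0$ and $\Theta/\log N\to\kappa\in[0,\infty]$.*

*(a) If $\kappa=0$, then $x_{\max}/(\log N)^{1/p}$ satisfies the full LDP at speed $\log N$ with rate function $I_p$.*

*(b) If $\kappa>0$, then $x_{\max}/\ell$ satisfies the full LDP at speed $\Theta$. The rate function is $\zeta(x)-1/\kappa$ for $x\ge x_\kappa$, and $\infty$ for $x<x_\kappa$.*

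The main theorem of [DM] is the case $s=0$, $\beta=2\alpha/N$ of (a). The case $s=0$, $\kappa=\infty$ overlaps with [P, DLP]. To my knowledge, the full Riesz LDP and the crossover $0<\kappa<\infty$ are new. For $s=0$ and $p=2$, one has $\zeta(x)=2\int_1^x\sqrt{y^2-1}\,dy$ for $x\ge1$.

**Theorem 3.** *Suppose $\varepsilon_N\to0$, and that $V$ is $C^2$ near $+\infty$ with $V''(x)\asymp x^{p-2}$. Define $t_N$ by $\Lambda(t_N)=1$, and let $r_N=N\mu(t_N)$. Then*
$$
\mathbb P_N\big(r_N(x_{\max}-t_N)\le y\big)\to\exp(-e^{-y}).
$$
*Moreover, the points $r_N(x_i-t_N)$ converge to a Poisson process of intensity $e^{-y}dy$.*

For the log gas, this confirms the expected Gumbel law for all $\beta\ll1/\log N$. It leaves open the range $1/\log N\lesssim\beta\ll1$.

In the regime of [DM], one formula describes both tails.

**Corollary 4.** *Let $\beta=2\alpha/N$ and $0\le s<1$. Let $\mu_{\rm eq}=\exp(\lambda_{\rm eq}-V-2\alpha\,g*\mu_{\rm eq})$ be the limiting density. As $N\to\infty$ and $t\to\infty$ in any manner,*
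$$
-\log\mathbb P_N(x_{\max}\le t)\sim Ne^{\lambda_{\rm eq}}\int_t^\infty x^{\theta\mathbf 1_{s=0}}e^{-V(x)}\,dx .
$$
*Hence $\mathbb P_N(x_{\max}\le x(\log N)^{1/p})=\exp(-N^{1-x^p+o(1)})$ for $0<x<1$.*

*Suppose also that $V-|x|^p$ is bounded. Let $t_\pm=(\log N)^{1/p}\pm x(\log N)^{-\gamma}$, with $x>0$ and $-1/p<\gamma<1-1/p$. Then*
$$
-\log\mathbb P_N(x_{\max}>t_+)\sim\log\log\frac1{\mathbb P_N(x_{\max}\le t_-)}\sim px(\log N)^{1-1/p-\gamma}.
$$

This proves the matching bounds conjectured in [DM].

### Method

The main step is a finite-$N$ bound on $\rho_N/\mu$ that needs no regularity of $V$ (Proposition 8). It therefore applies to the potentials $V+\lambda\mathbf 1_A$. Integrating in $\lambda$ gives the probability that $A$ contains no particle.

We start from the cavity formula for $\rho_N$ used in [BP, Lam]. For $s=0$ we use an induction on the number of particles, run over all potentials at once. For $s>0$ we combine a level-set estimate with a nonlocal form of the isotropic averaging of Leblé and Thoma (see [T]).

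We write $\langle x\rangle=\sqrt{1+x^2}$ and $\operatorname{osc}f=\sup f-\inf f$. In Sections 2–5, constants depend only on $s$.

## 2. Potential theory

We use two kinds of kernel $h$:

- on $\mathbb R$, $h=g=|x|^{-s}$ with $0<s<1$;
- on the circle $\mathbb R/2\pi\mathbb Z$, $h=h_\eta(\phi)=\sum_{n\ge1}\dfrac{\cos n\phi}{n+\eta n^2}$ with $0\le\eta\le1$.

Thus $h_0(\phi)=-\log|1-e^{i\phi}|$. A *weight* is a bounded integrable function $w$ that is positive a.e. The law $\mathbb P_{n,w}$ has density proportional to $e^{-\beta\sum_{i<j}h(x_i-x_j)}\prod_{i\le n}w(x_i)$.

The Riesz gas has $w=e^{-V}$. For the log gas, substitute $\phi=2\arctan x$ and $\psi=2\arctan y$. Then
$$
g(x-y)=h_0(\phi-\psi)+\log2-\log\langle x\rangle-\log\langle y\rangle. \tag{1}
$$
So the log gas becomes the circle gas with kernel $h_0$ and weight $w=\langle x\rangle^{\theta+2}e^{-V}$. A density $\nu$ becomes $\langle x\rangle^2\nu/2$. The equation $\mu\propto e^{-V-\theta g*\mu}$ becomes $\mu\propto we^{-\theta h_0*\mu}$, with the same $w$.

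By rearrangement, if $|\nu|\le B$ and $\int|\nu|\le m$, then
$$
\|g*\nu\|_\infty\le CB^sm^{1-s}\ \ (s>0),\qquad \|h_0*\nu\|_\infty\le Cm\log(eB/m)\ \ (m\le B). \tag{2}
$$

### A random walk for the Riesz kernel

Let $s>0$, so that $\hat g(\xi)=c_s|\xi|^{s-1}$ with $c_s>0$. Let $p_t$ be the symmetric stable density with Fourier transform $e^{-t/\hat g}$. Then $g=\int_0^\infty p_t\,dt$.

For $\tau>0$, define the probability densities $q=\tau^{-1}\int_0^\infty e^{-t/\tau}p_t\,dt$ and $q_n=q^{*n}$. Then
$$
\hat q=(1+\tau/\hat g)^{-1},\qquad g=\tau\sum_{n\ge1}q_n .
$$
Fix an integer $j$ with $2j(1-s)>1$, so that $q_j\in L^2$. The kernel $g_\tau=\tau\sum_{n\ge2j}q_n$ has the nonnegative integrable Fourier transform $\hat g\hat q^{2j-1}$. It is therefore positive definite, and
$$
g_\tau(0)=C\tau^{-s/(1-s)},\qquad g-g_\tau\ge0,\qquad\int(g-g_\tau)\le2j\tau. \tag{3}
$$

**Lemma 5 (balayage).** *Let $K\subset\mathbb R$ be closed and of positive measure, and suppose that $K$ or $\Omega=K^c$ is bounded. There are $b\ge0$, a function $\chi:\mathbb R\to[0,1]$, and probability densities $\sigma_x$ on $K$ such that, for $x\in\Omega$ and a.e. $y$,*
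$$
g(x-y)-g*\sigma_x(y)+b\chi(x)=\Gamma_0(x,y)+\Gamma_1(x,y). \tag{4}
$$
*The terms have the following properties.*

1. *$\Gamma_0\ge0$ and $\int\Gamma_0(x,y)\,dy\le2j\tau$.*
2. *$\Gamma_1$ is positive semidefinite and vanishes outside $\Omega^2$. Also $0\le\Gamma_1(x,y)\le g_\tau(x-y)+b$.*
3. *$b\,\nu(K)\le\tau\|\nu\|_\infty+\|g*\nu\|_\infty$ for every bounded probability density $\nu$.*

*Proof.* Let $S_n$ be the random walk with step density $q$, and let $T=\inf\{n\ge0:S_n\in K\}$. Since $\sum q_n$ is locally integrable, the walk visits each bounded set finitely often.

Put $\chi(x)=P_x(T=\infty)$. For $x\in\Omega$, let $\pi_x$ be the density of $S_T$ on $\{T<\infty\}$. Let
$$
Q_n(x,y)=\mathbf 1_\Omega(x)\mathbf 1_\Omega(y)\int_{\Omega^{n-1}}q(x-z_1)\cdots q(z_{n-1}-y)\,dz\le q_n(x-y).
$$
The strong Markov property gives
$$
g(x-y)=\tau\sum_{n\ge1}Q_n(x,y)+\tau\pi_x(y)+g*\pi_x(y).
$$

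If $\Omega$ is bounded, then $\chi=0$. Take $b=0$ and $\sigma_x=\pi_x$.

If $K$ is bounded, let $k(z)=\mathbf 1_K(z)P_z(S_n\notin K\ \forall n\ge1)$. Decomposing at the last visit to $K$ gives
$$
\tau(1-\chi)=\tau k+g*k.
$$
Take $b=\tau/\int k$ and $\sigma_x=\pi_x+\chi(x)k/\int k$. Integrating the last display against $\nu\mathbf 1_K$ gives property 3.

In both cases (4) holds with
$$
\Gamma_0(x,y)=\tau\sum_{n<2j}Q_n(x,y)+\tau\sigma_x(y),\qquad \Gamma_1(x,y)=\tau\sum_{n\ge2j}Q_n(x,y)+b\chi(x)\chi(y).
$$
The operator $Q$ with kernel $Q_1$ is nonnegative on $L^2$, because $\hat q\ge0$. For $n\ge2j$ we have $Q_n(x,y)=\langle Q_j(x,\cdot),Q^{n-2j}Q_j(y,\cdot)\rangle_{L^2}$. Hence $\Gamma_1$ is positive semidefinite. The other bounds follow from the formulas. ∎

### Maximum principle and comparison

**Lemma 6.** *Let $h$ be any of our kernels, and let $\nu\ne0$ be a difference of two bounded probability densities. If $h*\nu\le a$ a.e. on $\{\nu>0\}$, then $h*\nu\le a$ everywhere.*

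*Proof.* The function $u=h*\nu$ is continuous.

On the circle, $u\in H^1$ and $(|n|+\eta n^2)\hat u(n)=\pi\hat\nu(n)$. Testing against $v=(u-a)_+$ gives
$$
0\ge\pi\int v\nu=\eta\int u'v'+\frac1{2\pi}\iint\frac{(u(\phi)-u(\psi))(v(\phi)-v(\psi))}{|e^{i\phi}-e^{i\psi}|^2}\,d\phi\,d\psi .
$$
Here $u'v'\ge0$, and the numerator is at least $(v(\phi)-v(\psi))^2$. So $v$ is constant. It vanishes a.e. on $\{\nu>0\}$, so $v=0$.

On the line, $u\to0$ at infinity. For $a'>a$ with $a'\ne0$, Lemma 5 therefore applies to $K=\{u\le a'\}$. We have $\nu\le0$ a.e. on $\Omega$ and $\int\nu=0$. Thus, for $x\in\Omega$,
$$
u(x)-a'\le u(x)-\int u\sigma_x=\int(\Gamma_0+\Gamma_1)(x,y)\nu(y)\,dy\le2j\tau\|\nu\|_\infty .
$$
Let $\tau\to0$, and then $a'\downarrow a$. ∎

**Lemma 7.** *Let $w$ be a weight and $\theta\ge0$. Suppose the bounded probability densities $\nu_1,\nu_2$ satisfy $\nu_i\propto w\exp(f_i-\theta h*\nu_i)$. Then*
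$$
\theta\operatorname{osc}\big(h*(\nu_1-\nu_2)\big)\le\operatorname{osc}(f_1-f_2),\qquad|\log(\nu_1/\nu_2)|\le\operatorname{osc}(f_1-f_2).
$$
*There is a unique bounded probability density $\mu\propto we^{-\theta h*\mu}$.*

*Proof.* We may assume $\nu_1\ne\nu_2$. Write $\log(\nu_1/\nu_2)=f-u$, where $u=\theta h*(\nu_1-\nu_2)$ and $f=f_1-f_2+\text{const}$. On $\{\nu_1>\nu_2\}$ we have $u\le\sup f$. By Lemma 6 this holds everywhere. Symmetrically, $u\ge\inf f$. Both inequalities follow, and so does uniqueness.

For existence, consider the map $\nu\mapsto we^{-\theta h*\nu}/Z(\nu)$. The kernel $h$ is bounded below. Jensen's inequality gives $Z(\nu)\ge\|w\|_1\exp(-\theta\|h*w\|_\infty/\|w\|_1)$. So, for large $M$, the map preserves the set of probability densities $\nu\le Mw$. This set is convex and weakly compact in $L^2$. On it, weak convergence implies bounded pointwise convergence of $h*\nu$, so the map is continuous. The Schauder–Tychonoff theorem gives a fixed point. ∎

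We call $\mu$ the *equilibrium density* of $w$. For our gases it is the minimizer of $\mathcal F$, because
$$
\mathcal F(\nu)-\mathcal F(\mu)=\int\nu\log\frac\nu\mu+\frac\theta2\iint g\,d(\nu-\mu)^{\otimes2}\ge0 .
$$

## 3. The one-point estimate, and its proof for the log gas

Let $h=g$ on the line or $h=h_0$ on the circle. Let $w$ be any weight, let $N\ge3$, and let $\mu$ be the equilibrium density for $\theta=\beta(N-1)$. Choose $B\ge\|\mu\|_\infty$, with $B\ge1$ on the circle. Set
$$
\varepsilon(B)=\beta\log(NB)\ \text{ on the circle},\qquad\varepsilon(B)=\beta(NB)^s\log N\ \text{ on the line}.
$$

**Proposition 8.** *There are $c,C>0$, depending only on $s$, with the following property. If $\varepsilon(B)\le c$, then the one-point density $\rho$ of $\mathbb P_{N,w}$ satisfies $|\log(\rho/\mu)|\le C\varepsilon(B)$.*

We first fix notation, valid for any of our kernels. Consider $\mathbb P_{n,w}$, with one-point density $\rho$, and put
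$$
\Xi_x=\beta\sum_{i=1}^{n-1}h(x-x_i),\qquad\Phi(x)=\log\mathbb E_{n-1,w}\,e^{-\Xi_x},\qquad\Psi=\Phi+\beta(n-1)\,h*\rho .
$$
Given $x_n=x$, the other particles form the gas with weight $we^{-\beta h(x-\cdot)}$. Write $\mathbb E^x$ for its expectation and $\rho^x$ for its one-point density. The definitions give
$$
\rho\propto we^\Phi=w\exp\big(\Psi-\beta(n-1)h*\rho\big),\qquad\Phi(y)-\Phi(x)=\log\mathbb E^xe^{\Xi_x-\Xi_y}. \tag{5}
$$
By Lemma 7, a bound on $\operatorname{osc}\Psi$ controls $\log(\rho/\mu)$.

**Lemma 9.** *Let $h=h_\eta$ with $\eta>0$, and let $d=\beta\operatorname{osc}h$. If $d\le210^{-2}$, then $\operatorname{osc}\Psi\le210\,d$ for every $n\ge1$ and every weight.*

*Proof.* Let $\delta_n$ be the supremum of $\operatorname{osc}\Psi$ over all weights, for $n$ particles. Clearly $\delta_1=0$ and $\delta_2\le2d$. Let $n\ge2$.

*Step 1: a variance bound for $n$ particles.* Fix $x,y$ and a weight $w$. Let
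$$
Y=\sum_{i\le n}f(x_i),\qquad f=\beta\big(h(x-\cdot)-h(y-\cdot)\big),
$$
so that $\operatorname{osc}f\le2d$. Tilting $\mathbb P_{n,w}$ by $e^{tY}$ gives the gas with weight $we^{tf}$. Denote its expectation by $\mathbb E_t$ and its one-point density by $\rho_t$. By (5) and Lemma 7,
$$
|\mathbb E_tY-\mathbb E_0Y|\le\beta n\operatorname{osc}\big(h*(\rho_t-\rho_0)\big)\le\frac n{n-1}(2\delta_n+2|t|d)\le4\delta_n+4|t|d .
$$
Integrating in $t$ gives
$$
\log\mathbb E_0e^{t(Y-\mathbb E_0Y)}\le4|t|\delta_n+2t^2d.
$$
Take $t=\pm\frac14(\delta_n^2+d)^{-1/2}$ and use $z^2/2\le\cosh z-1$. This yields
$$
\operatorname{Var}Y\le32(e^{9/8}-1)(\delta_n^2+d)\le v:=70(\delta_n^2+d). \tag{6}
$$
The bound holds for all $x,y$ and all weights. In particular, it holds after any further tilt of the same kind.

*Step 2: adding a particle.* In the gas of $n+1$ particles, $Y=\Xi_x-\Xi_y$. By (5) and exchangeability,
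$$
\Psi(y)-\Psi(x)=\big[\log\mathbb E^xe^Y-\mathbb E^xY\big]+\int(\mathbb E^xY-\mathbb E^zY)\rho(z)\,dz .
$$
By Taylor's formula and (6), the bracket lies in $[0,v/2]$.

The measure $\mathbb E^z$ is the tilt of $\mathbb E^x$ by $e^{\Xi_x-\Xi_z}$. Along the tilts by $e^{t(\Xi_x-\Xi_z)}$, $0\le t\le1$, the derivative of the mean of $Y$ is $\operatorname{Cov}(Y,\Xi_x-\Xi_z)$. By (6), this is at most $v$ in absolute value. Hence $|\mathbb E^xY-\mathbb E^zY|\le v$.

We conclude that $\delta_{n+1}\le105(\delta_n^2+d)$. If $\delta_n\le210d$, then $\delta_n^2\le d$, and so $\delta_{n+1}\le210d$. ∎

*Proof of Proposition 8 on the circle.* Take $\eta=1/(N^2B)$. Then $d=\beta\operatorname{osc}h_\eta\le C\varepsilon(B)$. The function
$$
k:=h_0-h_\eta+\frac\eta2=\int_0^\infty e^{-t/\eta}\Big(\frac12+\sum_{n\ge1}e^{-tn}\cos n\phi\Big)dt
$$
is a mixture of Poisson kernels. So $k\ge0$ and $\int k=\pi\eta$.

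Let $\widetilde{\mathbb P}$ be the $N$-particle gas with kernel $h_\eta$ and weight $w$. Let $\rho'$ be its one-point density conditional on the positions of $0$, $1$ or $2$ other particles. Apply Lemma 9 to the conditioned gas. It gives
$$
\rho'\propto w\exp(f-\theta h_\eta*\rho'),\qquad\operatorname{osc}f\le214\,d .
$$
Indeed, each conditioned particle contributes at most $d$ through its potential and at most $d$ through the change in particle number.

We also have $\mu\propto w\exp(-\theta k*\mu-\theta h_\eta*\mu)$. Lemma 7 therefore gives, for small $c$,
$$
|\log(\rho'/\mu)|\le214d+\pi\theta\eta B\le C\varepsilon(B)\le1. \tag{7}
$$
In particular, all these conditional densities are at most $eB$. Thus $S=\beta\sum_{i<j}k(x_i-x_j)\ge0$ satisfies
$$
\widetilde{\mathbb E}[S\mid x_1]\le\beta\tbinom N2\pi\eta\,eB\le5\beta.
$$
Let $\tilde\rho$ be the one-point density of $\widetilde{\mathbb P}$. Then
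$$
\frac{\rho(x)}{\tilde\rho(x)}=\frac{\widetilde{\mathbb E}[e^{-S}\mid x_1=x]}{\widetilde{\mathbb E}\,e^{-S}} .
$$
By Jensen's inequality, the numerator and the denominator lie in $[e^{-5\beta},1]$. Combine this with (7) for $\rho'=\tilde\rho$. ∎

## 4. Proof of the one-point estimate for the Riesz gas

Here $h=g$ and $n=N$. By dominated convergence, $\Phi$ is continuous and vanishes at infinity. We use two inequalities.

First, let $\nu$ be a bounded probability density and put $F=\Phi+\theta g*\nu$. Jensen's inequality in (5) gives
$$
F(x)-F(z)\le\theta\int\big(g(x-y)-g(z-y)\big)(\nu-\rho^x)(y)\,dy. \tag{8}
$$

Second, let $\Gamma$ be a bounded positive semidefinite kernel. Expanding $\mathbb E\iint\Gamma\,d(\sum_i\delta_{x_i}-N\rho)^{\otimes2}\ge0$ and using $\iint\Gamma\,d\rho^{\otimes2}\ge0$ gives
$$
\theta\iint\Gamma(x,y)\rho(x)(\rho-\rho^x)(y)\,dx\,dy\le\beta\int\Gamma(x,x)\rho(x)\,dx. \tag{9}
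$$

**Lemma 10.** *Let $\nu\le B$ be a probability density and let $F=\Phi+\theta g*\nu$. Suppose that $\nu(F\le a_0)\ge\frac12$, and that $\nu\le\rho$ on $\{F>a_0\}$. Then*
$$
\sup F\le a_0+C\beta(NB)^s\log N.
$$

*Proof.* Take $\tau=(NB)^{s-1}$. For $a\ge a_0$ with $a\ne0$, apply Lemma 5 to $K=\{F\le a\}$. By property 3 and (2), $b\le CB^s$. By (3), $g_\tau(0)=C(NB)^s$.

Average (8) over $z$ with respect to $\sigma_x$, and use (4). For $x\in\Omega=\{F>a\}$ we obtain
$$
F(x)-a\le2j\beta(NB)^s+\theta\int\Gamma_1(x,y)(\nu-\rho^x)(y)\,dy. \tag{10}
$$
The kernel $\Gamma_1$ is nonnegative and supported in $\Omega^2$, so we may replace $\nu$ by $\rho$ on the right. Integrate against $\rho\mathbf 1_\Omega$ and use (9). With $\delta=C\beta(NB)^s$, this gives
$$
M(a):=\int(F-a)_+\,\rho\le\delta\,\rho(F>a).
$$
Since $M'(a)=-\rho(F>a)$ a.e., it follows that $M(a_0+r)\le\delta e^{-r/\delta}$ for $r\ge0$. By Markov's inequality,
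$$
\nu(F>a)\le\rho(F>a)\le1/N\qquad\text{for }a\ge a_0+\delta(1+\log N).
$$
For such $a\neq0$, return to (10). Drop the term $-\rho^x$, and use $\Gamma_1\le g+b$ and (2). For every $x\in\Omega$ this gives
$$
F(x)-a\le2j\beta(NB)^s+\theta\,(CB^sN^{s-1}+b/N)\le C\beta(NB)^s .\qquad∎
$$

*Proof of Proposition 8 on the line.* First take $\nu=\mu$. Then $F=\log(\rho/\mu)+c_0$ for a constant $c_0$. Since $\mu(\rho>2\mu)\le\frac12$, Lemma 10 applies with $a_0=c_0+\log2$. It gives $\rho\le C\mu\le CB$.

Next take $\nu=\rho$, so that $F=\Psi$. Integrate (8) against $\rho(x)\,dx$. The term containing $z$ vanishes, because $\int\rho^x\rho(x)\,dx=\rho$. Split $g=(g-g_\tau)+g_\tau$ with $\tau=(NB)^{s-1}$, and use (3) and (9):
$$
\int\Psi\rho-\inf\Psi\le\theta\iint g(x-y)\rho(x)(\rho-\rho^x)(y)\le C_1\beta(NB)^s .
$$
By Markov's inequality, Lemma 10 now applies with $a_0=\inf\Psi+2C_1\beta(NB)^s$ and with $CB$ in place of $B$. Hence $\operatorname{osc}\Psi\le C\varepsilon(B)$. Equation (5) and Lemma 7 finish the proof. ∎

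## 5. Hole probabilities

Keep the setting of Proposition 8. For a Borel set $A$, put
$$
H(A)=-\log\mathbb P_{N,w}(\text{no particle lies in }A).
$$
Let $\rho_\lambda$ and $\mu_\lambda$ be the one-point and equilibrium densities for the weight $we^{-\lambda\mathbf 1_A}$. Differentiating $\log\mathbb E\exp(-\lambda\sum_i\mathbf 1_A(x_i))$ in $\lambda$ gives
$$
H(A)=N\int_0^\infty\rho_\lambda(A)\,d\lambda. \tag{11}
$$
Let $m=\mu(A)$. Put $\omega=\theta m\log(eB/m)$ on the circle, and $\omega=\theta B^sm^{1-s}$ on the line.

**Proposition 11.** *There is $c>0$ such that the following hold whenever $\varepsilon(B)\le c$.*

*(i) $H(A)\ge cNm$.*

*(ii) If $m\le\frac12$ and $\omega\le1$, then $H(A)=-N\log(1-m)\,e^{O(\varepsilon(B)+\omega)}$.*

*Proof.* (i) For $\lambda\le1$, Lemma 7 gives $|\log(\mu_\lambda/\mu)|\le1$. Proposition 8, with $eB$ in place of $B$, then gives $\rho_\lambda\ge c\mu$. Apply (11).

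(ii) Let $\tilde\mu_\lambda$ be the probability density proportional to $e^{-\lambda\mathbf 1_A}\mu$. Then
$$
\tilde\mu_\lambda\propto we^{-\lambda\mathbf 1_A}\exp(f-\theta h*\tilde\mu_\lambda),\qquad f=\theta h*(\tilde\mu_\lambda-\mu).
$$
We have $|\tilde\mu_\lambda-\mu|\le B$ and $\int|\tilde\mu_\lambda-\mu|\le2m$. So (2) gives $\|f\|_\infty\le C\omega$, and Lemma 7 gives $\mu_\lambda=e^{O(\omega)}\tilde\mu_\lambda\le CB$.

Proposition 8 now gives $\rho_\lambda=e^{O(\varepsilon(B)+\omega)}\tilde\mu_\lambda$, uniformly in $\lambda$. Insert this in (11) and use
$$
\int_0^\infty\tilde\mu_\lambda(A)\,d\lambda=\int_0^\infty\frac{me^{-\lambda}}{1-m+me^{-\lambda}}\,d\lambda=-\log(1-m).\qquad∎
$$

## 6. The thermal equilibrium density

We now work on the line in both cases, and constants may depend on $V$. Changing $V$ on a compact set changes $\mu_\lambda$ by a bounded factor, by Lemma 7. In this section we may therefore assume that $V\in C^1(\mathbb R)$ and $|V'|\le C\langle x\rangle^{p-1}$.

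**Lemma 12.** *Let $A=(t,\infty)$ with $t\ge0$, and let $\lambda\ge0$. Then*
$$
\mu_\lambda(x)\le e^{C(1+\theta)}\langle x\rangle^{\theta\mathbf 1_{s=0}}e^{-V(x)-\lambda\mathbf 1_A(x)}. \tag{12}
$$
*If $s=0$ and $\theta\le N$, then $\langle x\rangle^2\mu_\lambda(x)\le N^C$ for large $N$, uniformly in $x,t,\lambda$.*

*Proof.* Write $\mu_\lambda=e^{-V-\lambda\mathbf 1_A-\theta g*\mu_\lambda}/Z$. Jensen's inequality on $(-1,0)$ gives $-\log Z\le C+\theta\int_{-1}^0g*\mu_\lambda$. Then (12) follows from the bound
$$
\int_{-1}^0g(z-y)\,dz-g(x-y)\le C+\mathbf 1_{s=0}\log\langle x\rangle .
$$

Now let $s=0$ and $\theta\le N$. By (12), $\mu_\lambda(x)\le e^{-|x|^p/2}$ for $|x|\ge N^2$. Hence $\int|V'|\mu_\lambda\le CN^{2p}$, and it suffices to show that $\mu_\lambda\le\int|V'|\mu_\lambda$.

Let $\mathcal Hf(y)=\text{p.v.}\int f(z)(y-z)^{-1}dz$. This operator is bounded and antisymmetric on $L^2$. Away from $t$, the density $\mu_\lambda$ is locally absolutely continuous, with $\mu_\lambda'=(-V'+\theta\mathcal H\mu_\lambda)\mu_\lambda$. By antisymmetry,
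$$
\int_x^\infty\mu_\lambda\mathcal H\mu_\lambda=-\int_{-\infty}^x\mu_\lambda\mathcal H\mu_\lambda=\iint_{z<x<y}\frac{\mu_\lambda(y)\mu_\lambda(z)}{y-z}\,dy\,dz\ge0 .
$$
Integrate $\mu_\lambda'$ over $(x,\infty)$ if $x>t$, and over $(-\infty,x)$ if $x\le t$. In both cases we get $\mu_\lambda(x)\le\int|V'|\mu_\lambda$. ∎

We recall the classical facts about $\nu_\infty$; see [S, Chapter 2] and [Lan, Chapter I]. By Frostman's theorem, $\nu_\infty$ is unique and compactly supported. Moreover $\zeta\ge0$ quasi-everywhere, and $\zeta\le0$ on the support. Potentials are limits of their local averages, so $\zeta\ge0$ everywhere. The potential is thus continuous on the support, and hence everywhere by the continuity principle.

The function $\zeta$ is even, and it is strictly convex off the support. A gap in the support would force $\zeta<0$ there. So the support is an interval $[-x_\infty,x_\infty]$, and $\zeta$ is strictly increasing on $[x_\infty,\infty)$.

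**Lemma 13.** *Let $\theta\to\infty$ and put $\nu(x)=\ell\mu(\ell x)$. Then $\nu\to\nu_\infty$ weakly, and uniformly in $x\in\mathbb R$,*
$$
\log\mu(\ell x)=-\Theta\big[\zeta(x)+o(1)(1+|x|^p)\big]. \tag{13}
$$
*If $s>0$, then also $\|\mu\|_\infty\le C/\ell$.*

*Proof.* Let $W(x)=V(\ell x)/\Theta$. Since $\theta\ell^{-s}=\Theta$, we have $\nu\propto e^{-\Theta(W+g*\nu)}$. Therefore
$$
u:=-\Theta^{-1}\log\nu-\zeta-(W-|x|^p)=g*(\nu-\nu_\infty)+\text{const}.
$$
Note that $W-|x|^p=o(1)(1+|x|^p)$ uniformly, and that $1+|x|^p\le C(1+\zeta)$.

We claim that $u\to0$ uniformly. For fixed $r>0$, let $\nu_r^+$ and $\nu_r^-$ be the convolutions of $\nu_\infty$ with $\frac1{2r}e^{-|x|/r}$ and $\frac1{2r}\mathbf 1_{[-r,r]}$ respectively.

- On $\{\nu\ge\nu_r^+\}$ we have $\log\nu\ge-C_r(1+|x|)$. So $u\le-\zeta+o(1)(1+\zeta)\le o(1)$ there.
- On $\{\nu\le\nu_r^-\}$ we have $|x|\le x_\infty+r$ and $\nu\le1/(2r)$. So $u\ge-\zeta(x_\infty+r)-o(1)$ there.

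Apply Lemma 6 to $\nu-\nu_r^+$ and to $\nu_r^--\nu$, using (1) if $s=0$. We get
$$
\limsup\|u\|_\infty\le\zeta(x_\infty+r)+2\max_\pm\|g*(\nu_r^\pm-\nu_\infty)\|_\infty .
$$
The right side tends to $0$ with $r$, because $g*\nu_\infty$ is uniformly continuous. This proves the claim, and (13) follows since $\log\ell=o(\Theta)$.

For $\varphi\in C_c^\infty$, the function $(-\Delta)^{(1-s)/2}\varphi$ is integrable with mean zero. Hence
$$
\int\varphi\,d(\nu-\nu_\infty)=c\int u\,(-\Delta)^{(1-s)/2}\varphi\to0,
$$
which gives weak convergence.

Finally, let $s>0$. Then $0\le g*\nu\le C$, since $g*\nu=g*\nu_\infty+u-u(\infty)$. By (13), $\nu$ attains its maximum at a point $x_0$ with $|x_0|\le C$. This point minimizes $W+g*\nu$, and $W$ is uniformly Lipschitz on compact sets. Hence
$$
g*\nu(x_0)-g*\nu(x_0+y)\le C\min(|y|,1)\qquad(y\in\mathbb R).
$$
Integrate against $q(y)$. The stable tail bound $p_t(y)\le Ct|y|^{s-2}$ gives $q(y)\le C\tau|y|^{s-2}$. Since $g-g*q=\tau q$, we obtain $\tau\,q*\nu(x_0)\le C\tau$. Letting $\tau\to0$ gives $\nu(x_0)\le C$. ∎

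## 7. Proofs of the main results

### Proof of Theorem 1

By Lemmas 12 and 13, we may take $B=N^C$ if $s=0$ and $B=C/\ell$ if $s>0$. In both cases $\varepsilon(B)\le C\varepsilon_N$. Proposition 8 gives (a).

For $A=(t,\infty)$ we have $m=\Lambda(t)/N$, and so $\omega\le C\delta(t)$. For $s=0$ this uses that $m\log(eB/m)$ is increasing in $m\le1$. Proposition 11(ii) gives (b).

In the cases covered by (c), Lemma 12 lets us apply Proposition 8 uniformly in $\lambda\ge0$ and $t\ge0$. So (11) gives
$$
H(A)=(1+O(\varepsilon_N))\,N\int_0^\infty\mu_\lambda(A)\,d\lambda .
$$
The function $f(\lambda)=\min_\nu\{\mathcal F(\nu)+\lambda\nu(A)\}$ is concave and Lipschitz, with supergradient $\mu_\lambda(A)$. The integral therefore equals $\lim_{\lambda\to\infty}f(\lambda)-f(0)$.

This limit is clearly at most $J(t)$. Conversely, by (12), conditioning $\mu_\lambda$ on $A^c$ changes $\mathcal F$ by $o(1)$ as $\lambda\to\infty$ with $N$ fixed. Since $\mathcal F(\mu_\lambda)\le f(\lambda)$, the limit is at least $J(t)$. This proves (c).

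For optimality, rescale to $V=x^2/2$. Mehta's integral gives $Z_N/Z_{N-1}=\sqrt{2\pi}\,\Gamma(1+N\beta/2)/\Gamma(1+\beta/2)$, where both partition functions have the same $\beta$. By [ABG],
$$
\mu(x)=\frac{|D_{-\theta/2}(ix)|^{-2}}{\sqrt{2\pi}\,\Gamma(1+\theta/2)},
$$
where $D$ is the parabolic cylinder function.

Fix $N$ and let $x\to\infty$. Then $|D_{-\theta/2}(ix)|^{-2}\sim x^\theta e^{-x^2/2}$, and $\rho_N(x)\sim(Z_{N-1}/Z_N)\,x^\theta e^{-x^2/2}$. The probability of two particles beyond $x$ is of smaller order than that of one. Hence $\rho_N(x)/\mu(x)$ and $\mathbb P_N(x_{\max}>x)/\Lambda(x)$ both tend to
$$
\frac{\Gamma(1+\beta/2)\,\Gamma(1+\theta/2)}{\Gamma(1+\theta/2+\beta/2)}=\exp\Big(-\frac\beta2\log(1+\theta)+O(\beta)\Big).
$$
Along a subsequence with $\beta\log N\ge c>0$ we have $\log(1+\theta)\sim\log N$, so this quantity stays away from $1$. ∎

### Proof of Theorem 2

Write $L$, $v_N$ and $I$ for the claimed length scale, speed and rate function. Let $x_*$ be the zero of $I$. We first show that
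$$
v_N^{-1}\log\Lambda(Lx)\to-I(x)\quad(x>x_*),\qquad\Lambda(Lx)/v_N\to\infty\quad(x<x_*). \tag{14}
$$

Suppose $\kappa=0$ and fix $x>0$. We claim that $\log\mu(y)=-(1+o(1))y^p$ uniformly in $y\ge Lx$. By passing to subsequences, it suffices to consider two cases.

- If $\theta\to\infty$, the claim follows from (13), because $L/\ell\to\infty$ and $\zeta(z)\sim z^p$.
- If $\theta$ is bounded, (12) gives the upper bound. It also bounds $g*\mu$ and the normalizing constant from above, so $\mu\ge ce^{-V}$.

Thus $\Lambda(Lx)=N^{1-x^p+o(1)}$, which gives (14).

Suppose $\kappa>0$. By (13) and Laplace's method, $\Theta^{-1}\log\Lambda(\ell x)\to1/\kappa-\zeta(x)$ for $x\ge0$. This gives (14), except when $\kappa=\infty$ and $x<x_\infty$. In that case weak convergence gives $\Lambda(\ell x)\ge cN\gg\Theta$.

For $x>x_*$, Theorem 1(b) and (14) give $v_N^{-1}\log\mathbb P_N(x_{\max}>Lx)\to-I(x)$. For $x<x_*$, Proposition 11(i) and (14) give $v_N^{-1}\log\mathbb P_N(x_{\max}\le Lx)\to-\infty$.

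On $[x_*,\infty)$, the function $I$ is continuous and increases strictly from $0$ to $\infty$. The two tail estimates thus give the upper bound for closed sets. Taking differences of tails gives the lower bound for open intervals. ∎

### Proof of Theorem 3

Passing to subsequences, we may assume that $\kappa$ exists. Choose $M_N\to\infty$ with $M_N\le v_N$ and $\varepsilon_NM_N\to0$. Define $t'$ by $\Lambda(t')=M_N$, and put $t''=2Lx_*$. By (14), $t'\sim t_N\sim Lx_*$ and $\Lambda(t'')\to0$.

By (1) and (2), the function $\theta g*(\mu\mathbf 1_{(t',\infty)})$ has oscillation $O(\varepsilon_NM_N)=o(1)$ on $(t',t'')$. So on that interval,
$$
\mu=e^{-G+o(1)},\qquad G=V+\theta g*(\mu\mathbf 1_{(-\infty,t']})+\text{const}.
$$
On $(0,\infty)$, $g''$ is positive and decreasing. Together with $V''\asymp x^{p-2}$ and $t''/t'\to2$, this gives
$$
0\le G''(y)\le CG''(x)\qquad(t'<x\le y<t''). \tag{15}
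$$

Let $f_N(y)=G(t_N+y/r_N)-G(t_N)$, defined on the interval $(y',y'')$ corresponding to $(t',t'')$. The definitions of $t_N$ and $r_N$ give
$$
\int_0^{y''}e^{-f_N}\to1,\qquad\int_{y'}^0e^{-f_N}\to\infty. \tag{16}
$$
By convexity, $f_N(y)\ge f_N'(0)y$. The first limit then forces $\limsup f_N'(0)\le1$. Hence $f_N(y)\ge2y$ for $y\le0$ and large $N$, and the second limit forces $y'\to-\infty$. Since $t''-t_N\ge t_N-t'$ for large $N$, also $y''\to\infty$.

We claim that $f_N''\to0$ locally uniformly. Otherwise, along a subsequence, $f_N''$ exceeds a fixed positive number somewhere in a fixed interval $[-R,R]$. Then (15) gives $f_N(y)\ge2y+c(|y|-R)_+^2$ for $y\le0$. This contradicts the second limit in (16).

Thus $f_N(y)=f_N'(0)y+o(1)$ locally uniformly. The first limit in (16) now also forces $\liminf f_N'(0)\ge1$. Therefore
$$
N\mu(t_N+y/r_N)/r_N\to e^{-y}\ \text{ locally uniformly},\qquad\Lambda(t_N+y/r_N)\to e^{-y}.
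$$
Theorem 1(b) gives the Gumbel law.

For finite unions of bounded intervals in the variable $y$, Theorem 1(a) and Proposition 11(ii) show that mean counts and void probabilities converge to their Poisson values. By Kallenberg's criterion [K], these two facts imply convergence to the Poisson process. ∎

### Proof of Corollary 4

Let $\vartheta=\mathbf 1_{s=0}\log\langle x\rangle$. By (12), $g*\mu_{\rm eq}+\vartheta$ is bounded and tends to $0$ at infinity.

Let $\tilde\mu=\mu_{\rm eq}e^{-\beta\vartheta}/z$, where the normalizing constant is $z=1+O(1/N)$. Since $\theta=2\alpha-\beta$,
$$
\log\tilde\mu+V+\theta g*\tilde\mu=\text{const}-\beta(g*\mu_{\rm eq}+\vartheta)+\theta g*(\tilde\mu-\mu_{\rm eq}).
$$
The right side has oscillation $O(1/N)$, because $|\tilde\mu-\mu_{\rm eq}|\le C\beta(1+\vartheta)\mu_{\rm eq}$. Lemma 7 gives $\mu=e^{O(1/N)}\tilde\mu$. Hence, as $N,x\to\infty$,
$$
\mu(x)\sim e^{\lambda_{\rm eq}}x^{\theta\mathbf 1_{s=0}}e^{-V(x)} .
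$$

Apply Proposition 11(ii) with $A=(t,\infty)$ and $B=O(1)$. Here $m$, $\omega$ and $\varepsilon(B)$ all tend to $0$. This proves the main formula.

The logarithm of its right side is $\log N-(1+o(1))t^p$. If $V-|x|^p$ is bounded, it is $\log N-t^p+O(\log t)$. Substituting $t=x(\log N)^{1/p}$ and $t=t_\pm$ gives the remaining assertions. ∎
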